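\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Sh}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp estimates for geodesics in the Airy line ensemble]{Sharp coalescence and disjointness estimates for semi-infinite geodesics in the Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

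\begin{abstract}
We determine the coalescence and fluctuation exponents of semi-infinite geodesics in the Airy line ensemble.

Two geodesics with a common direction, ending at the same time on lines $1$ and $\ell$, have not merged by depth $n$ with probability comparable to $\min\{1,\ell^{1/2}n^{-1/6}\}$, uniformly in $n\ge\ell\ge2$. The previous result, due to Tassopoulos and Sarkar, was an upper bound $n^{-1/56+o(1)}$ for fixed $\ell$.

We also show that the jump time at depth $k$ fluctuates on the scale $k^{1/6}$. Finally, we find the asymptotics, with an explicit constant, of the probability that geodesics with nearby directions are disjoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The parabolic Airy line ensemble $\A=(\A_1>\A_2>\cdots)$ of \cite{PS,CH} is the edge limit of non-intersecting Brownian motions, and a basic object of the Kardar--Parisi--Zhang universality class. Dauvergne, Ortmann and Vir\'ag \cite{DOV} built the Airy sheet $\Sh$ from last passage percolation across its lines. The optimal paths in that construction arrive from infinitely far away.

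For $x>0$, the $x$-directed \emph{semi-infinite geodesic} $\pi[x\to(y,\ell)]$ ends at time $y$ on line $\ell$, is a geodesic on every bounded interval, and is on line $(2x+o(1))t^2$ at time $t\to-\infty$. For $k>\ell$, let $Z_k(x,(y,\ell))$ be the time at which it jumps from line $k$ to line $k-1$, and put $Z_k(x,y)=Z_k(x,(y,1))$. Geodesics with the same fixed direction merge, so the \emph{coalescence depth}
\[
N_\ell(x)=\inf\{n\ge\ell: Z_j(x,0)=Z_j(x,(0,\ell))\text{ for all }j>n\}
\]
is finite. Tassopoulos and Sarkar \cite{TS} recently obtained quantitative bounds on $N_\ell(x)$, on the jump times and on disjointness probabilities. In this paper we find the true order of all three.

\subsection{Main results}

Constants below are uniform for $x$ in a compact subset of $(0,\infty)$.

\smallskip
\noindent\emph{Coalescence depth.} Theorem~\ref{thm:coal} states that
\[
c\min\{1,\ell^{1/2}n^{-1/6}\}\le\PP(N_\ell(x)>n)\le C\min\{1,\ell^{1/2}n^{-1/6}\},\qquad n\ge\ell\ge2 .
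\]
In particular $N_\ell(x)$ is typically of order $\ell^3$. The earlier estimate \cite[Theorem 7.2]{TS} is the upper bound $(1+\ell+\log n)^{2/3}n^{-1/56+o(1)}$.

\smallskip
\noindent\emph{Fluctuations of jump times.} In Theorem~\ref{thm:jump} we prove
\[
\PP\Big(\big|Z_k(x,0)+\sqrt{k/(2x)}\big|>rk^{1/6}\Big)\le Ce^{-cr^3},\qquad 0<r\le k^{1/3}.
\]
Corollary~\ref{cor:var} shows that the scale $k^{1/6}$ is optimal. The window provided by \cite[Lemma 7.4]{TS} has width $k^{13/28+o(1)}$.

\smallskip
\noindent\emph{Disjoint geodesics.} For $y_1<y_2$, Theorem~\ref{thm:disj} gives, as $\eps\to0$,
\[
\PP\big(\pi[x-\eps\to(y_1,1)]\text{ and }\pi[x+\eps\to(y_2,1)]\text{ are disjoint}\big)\sim\frac4{\sqrt\pi}\,(y_2-y_1)\sqrt\eps .
\]
This refines the estimate $\eps^{1/2+o(1)}$ of \cite[Theorem 5.3]{TS}.

\smallskip
The first two results identify orders of magnitude. We do not prove that $n^{1/6}\PP(N_\ell(x)>n)$ converges, or that the rescaled jump times have a limit law.

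\subsection{Related work}

The qualitative theory of these geodesics is developed in \cite{DOV,SV,DZ,TS}. We take two geometric ideas from \cite[Section 7]{TS}. A jump time can be located by comparing Busemann increments with increments of the Airy sheet, and coalescence can be forced by trapping geodesics between two neighbouring directions.

In exponential last passage percolation the coalescence exponent is $2/3$ \cite{BSS,Zh}. Those papers average over translates to avoid logarithmic losses, and so do we. Our treatment of jump times follows the exit point argument of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, which rests on an identity of Rains \cite{Ra} and on the coupling method of \cite{BCS}. That identity uses independent weights, whereas the Airy lines interact strongly. We replace it by an inequality, which comes from the FKG property of the spectrum of a bordered GUE matrix. The secular function that appears is a prelimiting complex analogue of the Airy--Green function of \cite{BGS}.

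The link between disjoint geodesics and small gaps between lines is due to Hammond \cite{Ha1,Ha2}; see also \cite{DZ}. Dauvergne and Syed \cite{DS} proved sharp-order lower bounds on disjointness when the starting points and the endpoints are both close. The exponent $1/2$ reflects the resemblance between Airy difference profiles and Brownian local time \cite{BGH,GH}. For the stationary horizon, the corresponding probability is explicit \cite{BuSS}.

\subsection{Organisation}

Sections~\ref{sec:not} and~\ref{sec:prelim} fix notation and state the results we quote. Section~\ref{sec:basics} describes geodesics through Busemann functions. Section~\ref{sec:disj} treats disjointness and Section~\ref{sec:jump} treats jump times. These two sections are independent of each other, and are combined in Section~\ref{sec:coal} to estimate the coalescence depth.

\section{Notation}\label{sec:not}

The direction $x$ lies in an arbitrary fixed compact interval $I\subset(0,\infty)$. Positive constants $c,C$ depend only on $I$ unless we say otherwise, and may change between lines. We write $A\asymp B$ if $cB\le A\le CB$. Brownian motions and bridges have rate two unless called standard. We put
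\[
\mathcal R_j(t)=\A_j(t)+t^2,\qquad g_j=\A_j-\A_{j+1},
\]
so that $\mathcal R$ is stationary. The sub-Gaussian norm is $\|X\|_*=\sup_{p\ge1}p^{-1/2}\|X\|_p$, and $\osc_K f=\sup_Kf-\inf_Kf$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Last passage percolation}

For continuous functions $f=(f_j)$, set
\[
f[(s,j)\to(t,i)]=\max_{s=t_{j+1}\le t_j\le\dots\le t_i=t}\ \sum_{m=i}^j\big(f_m(t_m)-f_m(t_{m+1})\big).
\]
The sum is the \emph{length} of the path consisting of the points $(u,m)$ with $t_{m+1}\le u\le t_m$. A maximising path is a \emph{geodesic}. Two paths are \emph{disjoint} if they share no point. Switching paths where they cross gives the standard monotonicities \cite[Section 3]{DOV}:
\begin{align}
&f[(s',d)\to(t,j)]-f[(s,d)\to(t,j)]\quad\text{is non-decreasing in $j$ and $t$, for }s\le s'\le t;\label{eq:cross1}\\
&f[(s,j)\to(t',1)]-f[(s,j)\to(t,1)]\quad\text{is non-decreasing in $j$, for }s\le t\le t'.\label{eq:cross2}
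\end{align}

\subsection{Melons}\label{ss:melon}

Let $f=(f_1,\dots,f_d)$ be continuous on $[0,\infty)$ with $f(0)=0$. Its melon $Wf$ is obtained by sorting the lines with Pitman transforms \cite{BBO,DOV}. By \cite[Proposition 4.1]{DOV},
\begin{equation}\label{eq:iso}
f[(s,d)\to(t,1)]=Wf[(s,d)\to(t,1)].
\end{equation}
Append a further line $f_{d+1}=Y$. Then, for $k\le d$,
\begin{equation}\label{eq:addline}
\sum_{j\le k}W(f,Y)_j(T)-\sum_{j<k}Wf_j(T)=\max_{0\le t\le T}\big(Y(t)+Wf[(t,d)\to(T,k)]\big).
\end{equation}
Indeed, $W(f,Y)$ arises from $(Wf,Y)$ by transforming the pairs of lines $(d,d+1),\dots,(1,2)$ in turn. After the pair $(k,k+1)$, line $k$ carries the right side of \eqref{eq:addline}. The remaining steps preserve the sum of the top $k$ lines.

If all lines are independent standard Brownian motions, then $Wf$ is Dyson Brownian motion \cite{OY}. Moreover, $W(f,Y)(1)$ and $Wf(1)$ have the joint law of the spectra of a $(d+1)\times(d+1)$ GUE matrix with unit variance entries and of its $d\times d$ corner \cite{Ba,BH}. (To match the conventions there, reverse both time and the order of the lines.) By \cite{LR},
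\begin{equation}\label{eq:meantop}
\E\, Wf_1(1)=2\sqrt d+O(d^{-1/6}).
\end{equation}

Rescale the $d\times d$ GUE matrix $M$ to have limiting spectrum $[-2,2]$. Let $s_d(z)=d^{-1}\operatorname{tr}(M-z)^{-1}$ and let $s_{\rm sc}$ be its limit. We need the local law
\begin{equation}\label{eq:local}
\|s_d(z)-s_{\rm sc}(z)\|_*\le \frac{C}{d\im z},\qquad |\re z|\le2,\quad \im z>0 .
\end{equation}
For $\im z\le\tilde\eta$, with $\tilde\eta>0$ an absolute constant, this is \cite[Theorem 1.1 and Remark 1.3]{BMP}. For $\im z>\tilde\eta$, Gaussian concentration gives $\|s_d-\E s_d\|_*\le Cd^{-1}(\im z)^{-2}$. The identity $\E[s_d^2+zs_d+1]=0$ gives $(\E s_d-s_{\rm sc})(\E s_d+s_{\rm sc}+z)=-\E(s_d-\E s_d)^2$. The second factor has imaginary part at least $\im z$, so \eqref{eq:local} holds in this range too.

\subsection{Airy line ensemble}\label{ss:ale}

The Brownian Gibbs property \cite{CH} says that, given the rest of $\A$, the top $m$ lines on an interval are independent Brownian bridges conditioned to keep the ensemble strictly ordered. By \cite[Theorem 1.1 and Corollary 1.3]{Wu},
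\begin{equation}\label{eq:osc}
\|\osc_{[s,t]}F\|_*\le C\sqrt{t-s}
\end{equation}
when $F=\mathcal R_j$, and when $F$ is a line of a Dyson Brownian motion of any size minus its mean.

Let $\kappa(a)=\frac2{3\pi}a^{3/2}$. The count $\#\{j:\A_j(0)\ge-a\}$ has the law of a sum of independent Bernoulli variables, with mean $\kappa(a)+O(1)$ and variance $O(\log a)$ as $a\to\infty$; see \cite[Lemmas 5.1 and 5.2]{DVb}.

\subsection{Airy sheet}\label{ss:sheet}

The extended Airy sheet $\Sh(\mathbf u,\mathbf y)$ of \cite{DZ} is indexed by non-decreasing tuples of equal length. Tuples of length one give the Airy sheet. For each $w\in\R$, its law is invariant under
\begin{equation}\label{eq:reflect}
(\mathbf u,\mathbf y)\mapsto(w-\mathbf u,w-\mathbf y),
\end{equation}
with the entries reordered. This holds because $\Sh$ is given by disjoint paths in the directed landscape \cite{DZ}, and the landscape is invariant under spatial shifts and reflection \cite[Proposition 14.1]{DVs}.

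Each process $u\mapsto\Sh(u,y)+(u-y)^2$ has the law of $\mathcal R_1$. The rectangular increments
\[
\nu([u,u']\times[y,y'])=\Sh(u',y')-\Sh(u',y)-\Sh(u,y')+\Sh(u,y)
\]
define a positive measure whose law is invariant under all translations of $\R^2$ \cite[Lemma 9.1]{DOV}. By \eqref{eq:osc},
\begin{equation}\label{eq:nu}
\big\|\nu([u,u']\times[y,y'])-2(u'-u)(y'-y)\big\|_*\le C\sqrt{u'-u}.
\end{equation}

We couple $\Sh$ and $\A$ as in \cite[Theorem 1.3]{DZ}. Then $\Sh(0,\cdot)=\A_1$. Writing $0^\ell$ for $\ell$ zeros, \cite[Proposition 5.9]{DZ} gives
\begin{equation}\label{eq:high}
\Sh\big(0^\ell,(0^{\ell-1},y)\big)=\sum_{j\le\ell}\A_j(0)+\A[(0,\ell)\to(y,1)],\qquad y\ge0 .
\end{equation}
If all $u_i>0$ and $z\in\R$, then by \cite[Theorem 1.3 and Lemma 2.24]{DZ},
\begin{equation}\label{eq:DZ}
\Sh(\mathbf u,\mathbf y)-\sum_i\Sh(u_i,z)=\sup_{(\pi_i)}\sum_i\lim_{t\to-\infty}\Big(\operatorname{length}(\pi_i|_{[t,y_i]})-\A[(t,\pi_i(t))\to(z,1)]\Big).
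\end{equation}
Here $\pi_i$ ends at $(y_i,1)$, its line index satisfies $\pi_i(t)\sim2u_it^2$, and no two of the paths share a segment of positive length.

\section{Semi-infinite geodesics and Busemann functions}\label{sec:basics}

Fix a direction $x>0$ and put $x_m=(-\sqrt{m/(2x)},m)$. We recall three facts from \cite[Lemma 3.4]{SV} and \cite[Lemma 4.2 and Proposition 6.1]{TS}. For each fixed endpoint, the $x$-directed geodesic is almost surely unique. The joint law of the geodesics is invariant under time shifts. Almost surely, for every bounded set of endpoints, the $x$-directed geodesics pass through one common point, and so do the geodesics from $x_m$ for all large $m$. Hence we may define
\[
\B^x_j(t)=\Sh(x,0)+\lim_{m\to\infty}\big(\A[x_m\to(t,j)]-\A[x_m\to(0,1)]\big),\qquad U^x_j=\B^x_j-\A_j .
\]
We have $\B^x_1=\Sh(x,\cdot)$. On bounded sets, $\B^x$ is a constant plus the last passage value from the common point. Splitting paths at their last jump, or at time $0$, gives
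\begin{align}
U^x_j(t)&=\max_{s\le t}\big(U^x_{j+1}(s)-g_j(s)\big),\label{eq:rec}\\
\Sh(x,y)&\ge\B^x_j(0)+\A[(0,j)\to(y,1)],\qquad y\ge0,\label{eq:comp}
\end{align}
with equality in \eqref{eq:comp} if $(0,j)\in\pi[x\to(y,1)]$. By \eqref{eq:rec}, $U^x_j(t)$ is non-decreasing in $t$ and in $j$, and for $s<t$,
\begin{equation}\label{eq:touch}
U^x_j(t)>U^x_j(s)\quad\Longrightarrow\quad\min_{[s,t]}g_j\le U^x_{j+1}(t)-U^x_j(s).
\end{equation}
We also have
\begin{equation}\label{eq:nuU}
\nu([0,x]\times[s,t])=U^x_1(t)-U^x_1(s).
\end{equation}
By definition, $U_2^x(t)-U_1^x(s)$ depends only on $\A_1|_{(-\infty,s]}$ and on the lower lines up to time $t$.

Let $\zeta_j(t)=\zeta_j^x(t)$ be the largest maximiser in \eqref{eq:rec}. It is non-decreasing in $t$, and by \eqref{eq:cross1} also in $x$. For a fixed endpoint, almost surely
\begin{equation}\label{eq:zeta}
Z_k(x,(y,\ell))=\zeta_{k-1}\circ\dots\circ\zeta_\ell(y).
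\end{equation}
Indeed, each jump time is a maximiser, and a larger maximiser would produce a second geodesic. So $Z_k(x,y)$ is non-decreasing in $x$ and $y$, and for $k>\ell\ge2$,
\begin{equation}\label{eq:order}
\begin{aligned}
Z_\ell(x,y)\ge0&\quad\Longrightarrow\quad Z_k(x,y)\ge Z_k(x,(0,\ell)),\\
Z_\ell(x,y)\le0&\quad\Longrightarrow\quad Z_k(x,y)\le Z_k(x,(0,\ell)).
\end{aligned}
\end{equation}

We quote two more facts from \cite{TS}. For fixed $0<u<u'$ and $y<y'$, almost surely
\begin{equation}\label{eq:disjnu}
\pi[u\to(y,1)]\text{ and }\pi[u'\to(y',1)]\text{ are disjoint}\iff\nu([u,u']\times[y,y'])>0;
\end{equation}
see Lemma 3.8 and the proof of Theorem 5.3 there. Theorem 6.11 there, which is based on a melon identity of \cite{DOV}, gives
\begin{equation}\label{eq:law}
U^x_j(0)\overset{\rm d}=\A[(0,j)\to(x,1)].
\end{equation}

\begin{lemma}\label{lem:U}
For $0<a\le1$, $t\in\R$ and $j\le3$, we have $\|U^a_j(t)-2at\|_*\le C\sqrt a$, with $C$ absolute.
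\end{lemma}

\begin{proof}
The variable $U_1^a(t)=\Sh(a,t)-\Sh(0,t)$ is $2at-a^2$ plus an increment of a copy of $\mathcal R_1$ over an interval of length $a$. The law of $U^a_j(t)-U^a_1(t)$ does not depend on $t$. Finally, the right side of \eqref{eq:law}, with $x=a$, has modulus at most $\sum_{i\le j}\osc_{[0,a]}\A_i$. Now apply \eqref{eq:osc}.
\end{proof}

\section{Disjointness estimates}\label{sec:disj}

By \eqref{eq:touch} and \eqref{eq:nuU}, the measure $\nu$ can charge a thin rectangle $[0,a]\times[s,t]$ only if the top two lines nearly touch. We estimate such events by raising lines, which never violates the ordering.

\subsection{Raising the top lines}

Let $\phi=(\phi_1,\phi_2)$, where $\phi_1\ge\phi_2\ge0$ are continuous, piecewise linear and compactly supported. Write $\A\pm\phi$ for the ensemble whose top lines are $\A_j\pm\phi_j$, $j=1,2$. A single function $\phi$ stands for $(\phi,0)$. Set
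\[
\Gamma(\phi)=\frac12\sum_j\int\phi_j'\dd\A_j=\sum_j\Big(\int\phi_j+\frac12\int\phi_j'\dd\mathcal R_j\Big),\qquad Q(\phi)=\frac14\sum_j\int(\phi_j')^2 .
\]

\begin{lemma}\label{lem:CM}
For every measurable set $V$ of strictly ordered ensembles,
\begin{align}
\PP(\A\in V)&=\E\big[\one(\A-\phi\in V)\,e^{\Gamma(\phi)-Q(\phi)}\big],\label{eq:CM1}\\
\PP(\A-\phi\in V)&=\E\big[\one(\A\in V)\,e^{-\Gamma(\phi)-Q(\phi)}\big].\label{eq:CM2}
\end{align}
If $\phi$ is supported in $[0,\infty)$, both identities hold conditionally on $\A|_{(-\infty,0]}$.
\end{lemma}

\begin{proof}
Use the Gibbs property for the top two lines on an interval containing the support of $\phi$. For free bridges, the identities are the Cameron--Martin formula. Each of the events $\A\in V$ and $\A-\phi\in V$ implies that $\A$ is ordered. So conditioning the bridges divides both sides by the same number.
\end{proof}

By \eqref{eq:CM1}, almost sure properties of $\A$ also hold for $\A+\phi$. Let $\chi_s$ equal $1$ on $[s,s+1]$, vanish off $[s-1,s+2]$, and be linear in between. By \eqref{eq:osc}, $\|\Gamma(\chi_s)\|_*\le C$ for all $s$.

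\begin{lemma}[Second moment]\label{lem:count}
Let $0<a\le1$, $u\in\R$, $L\in\mathbb N$ and
\[
\mathcal N=\#\{i\in\{0,\dots,L-1\}:\nu([u,u+a]\times[i,i+1])>0\}.
\]
Then $\|\mathcal N\|_2\le C(1+aL^2)$.
\end{lemma}

\begin{proof}
We may take $u=0$. Put $\Theta=U^a_2(L)-U^a_1(-1)\ge0$ and $\mathfrak g_i=\min_{[i,i+1]}g_1$. By \eqref{eq:touch} and \eqref{eq:nuU}, $\mathcal N\le\sum_i\one(\mathfrak g_i\le\Theta)$.

Apply \eqref{eq:CM1} with $V=\{\mathfrak g_i\le\Theta\}$ and $\phi=t\chi_i$. This shift does not change $\Theta$. Hence $\A-t\chi_i\in V$ forces $t<\mathfrak g_i\le t+\Theta$, and the set of such $t$ has measure at most $\Theta$. Integrating over $t\in[0,1]$ gives
\begin{equation}\label{eq:one}
\PP(\mathfrak g_i\le\Theta)\le\E\big[\Theta e^{|\Gamma(\chi_i)|}\big]\le C\|\Theta\|_* .
\end{equation}
For $|i-i'|\ge2$, use $\phi=t\chi_i+t'\chi_{i'}$ and integrate over $[0,1]^2$. This gives
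\[
\PP(\mathfrak g_i\le\Theta,\ \mathfrak g_{i'}\le\Theta)\le\E\big[\Theta^2e^{|\Gamma(\chi_i)|+|\Gamma(\chi_{i'})|}\big]\le C\|\Theta\|_*^2 .
\]
So $\E\mathcal N^2\le C(1+L\|\Theta\|_*)^2$. Lemma~\ref{lem:U} gives $\|\Theta\|_*\le C(\sqrt a+aL)$, which completes the proof.
\end{proof}

The next lemma shows that certain rare events stay rare when we condition on disjointness. A \emph{test variable} is a sum of two terms, each of the form $\Sh(\mathbf u,\mathbf y)-\Sh(\mathbf u,\mathbf y')$, with deterministic tuples and all entries of $\mathbf u$ in $[0,x]$. The tuples may have any length, and may differ between the two terms.

\begin{lemma}[Decorrelation]\label{lem:decor}
Let $X$ be a test variable, $0<\eps\le\min\{x,1\}/2$ and $s,b\in\R$. Then
\[
\PP\big(\nu([x-\eps,x+\eps]\times[s,s+1])>0,\ X\ge b\big)\le C\sqrt\eps\;\PP(X\ge b-4)^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply the symmetry \eqref{eq:reflect} with $w=x+\eps$. The rectangle becomes $[0,2\eps]\times[s',s'+1]$ for some $s'$. The variable $X$ becomes a variable $X'$ with the same law and the same form, but with starting points in $[\eps,x+\eps]$.

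We can therefore express $X'$ through \eqref{eq:DZ}, with $z<s'-1$; the terms $\Sh(u_i,z)$ cancel. The paths in \eqref{eq:DZ} occupy the top line during intervals with disjoint interiors. The positive and negative variations of $\chi_{s'}$ both equal $1$. So shifting $\A$ by $t\chi_{s'}$, $|t|\le1$, changes the right side of \eqref{eq:DZ} by at most $1$, and changes $X'$ by at most $4$.

Let $\Theta=U_2^{2\eps}(s'+1)-U_1^{2\eps}(s'-1)$. The event in question is contained in $V=\{\min_{[s',s'+1]}g_1\le\Theta,\ X'\ge b\}$. The argument for \eqref{eq:one} gives
\[
\PP(\A\in V)\le\E\big[\Theta e^{|\Gamma(\chi_{s'})|}\one(X'\ge b-4)\big].
\]
Conclude by H\"older's inequality and Lemma~\ref{lem:U}.
\end{proof}

\subsection{Exact asymptotics}

\begin{theorem}\label{thm:disj}
For $x>0$ and $y_1<y_2$,
\[
\lim_{\eps\to0}\eps^{-1/2}\,\PP\big(\pi[x-\eps\to(y_1,1)]\text{ and }\pi[x+\eps\to(y_2,1)]\text{ are disjoint}\big)=\frac4{\sqrt\pi}(y_2-y_1).
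\]
\end{theorem}

\begin{proof}
Put $a=2\eps$, $b=y_2-y_1$ and $p(b)=\PP(\nu([0,a]\times[0,b])>0)$. By \eqref{eq:disjnu} and translation invariance, we must show that $p(b)\sim2\sqrt{2/\pi}\,b\sqrt a$ as $a\to0$. Write $U_j=U_j^a$ and $\Theta=U_2(0)-U_1(0)\ge0$. This variable is a function of $\A|_{(-\infty,0]}$, and $\|\Theta\|_*\le C\sqrt a$. By \eqref{eq:law},
\begin{equation}\label{eq:ETheta}
\E\Theta=\E\max_{0\le s\le a}\big(g_1(0)-g_1(s)\big)\sim2\sqrt{2/\pi}\,\sqrt a .
\end{equation}
Here we used that $a^{-1/2}(g_1(0)-g_1(a\,\cdot))$ converges in law to a rate four Brownian motion, by the Gibbs property. Uniform integrability comes from \eqref{eq:osc}.

Let $\phi$ be a single function supported in $[0,\infty)$. Apply the conditional form of \eqref{eq:CM2} to $\Theta\phi$, with $V$ the set of all ordered ensembles. Since $\Theta/\sqrt a$ and $\Gamma(\phi)$ are sub-Gaussian,
\begin{equation}\label{eq:rate}
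\PP\big(g_1(s)\le\Theta\phi(s)\text{ for some }s\big)=1-\E e^{-\Theta\Gamma(\phi)-\Theta^2Q(\phi)}=\E[\Theta\Gamma(\phi)]+O_\phi(a).
\end{equation}
The error is uniform over translates of $\phi$ to the right.

\underline{Lower bound}: Fix a large integer $M$. Let $\phi$ be the trapezoid supported on $[0,Mb]$, with height $1-1/M$ and ramps of width $1$. Then $\|\Gamma(\phi)-\int\phi\|_2\le C$. On the event in \eqref{eq:rate}, $g_1(s)<\Theta$ for some $s\in[0,Mb]$. By \eqref{eq:rec}, this gives $U_1(Mb)\ge U_2(0)-g_1(s)>U_1(0)$. As $p$ is subadditive,
\[
Mp(b)\ge p(Mb)\ge(1-1/M)(Mb-1)\E\Theta-C\sqrt a-O_{M,b}(a).
\]
Divide by $M\sqrt a$, let $a\to0$ using \eqref{eq:ETheta}, and then let $M\to\infty$.

\underline{Upper bound}: Fix $M\ge1$ and $0<\eta\le1$, and put $K=[0,M+b+1]$. We first show that $U_1$ and $U_2$ both increase on $K$ with probability $o(\sqrt a)$. On that event, \eqref{eq:touch} bounds both $\min_Kg_1$ and $\min_Kg_2$ by $U_3(\max K)-U_1(0)$. By Lemma~\ref{lem:U}, this exceeds $a^{2/5}$ with probability $o(a)$. Take $\phi=1$ on $K$, apply \eqref{eq:CM1} to $((t+t')\phi,t'\phi)$, and integrate over $(t,t')\in[0,1]^2$. This gives
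\[
\PP\big(\min_Kg_1\le a^{2/5},\ \min_Kg_2\le a^{2/5}\big)\le C_Ka^{4/5},
\]
which proves the claim.

For $\delta\in[1,M+1]$, let $\phi^\delta$ be the trapezoid equal to $1$ on $[\delta,\delta+b]$, with ramps of width $\eta$. If $\nu([0,a]\times[\delta,\delta+b])>0$ and $U_2$ is constant on $K$, then $\min_{[\delta,\delta+b]}g_1\le\Theta$ by \eqref{eq:touch}. So \eqref{eq:rate} gives $p(b)\le\E[\Theta\Gamma(\phi^\delta)]+o(\sqrt a)$, uniformly in $\delta$. Now
\[
\Gamma(\phi^\delta)=b+\eta+\frac{\mathcal R_1(\delta)-\mathcal R_1(\delta-\eta)-\mathcal R_1(\delta+b+\eta)+\mathcal R_1(\delta+b)}{2\eta}.
\]
The average of the last term over $\delta\in[1,M+1]$ telescopes, and has $L^2$ norm at most $C/M$. Hence $p(b)\le(b+\eta)\E\Theta+C\sqrt a/M+o(\sqrt a)$. Let $a\to0$, then $M\to\infty$ and $\eta\to0$.
\end{proof}

\section{Concentration of geodesic jump times}\label{sec:jump}

\begin{theorem}\label{thm:jump}
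For $x\in I$, $k\ge2$ and $0<r\le k^{1/3}$,
\[
\PP\Big(\big|Z_k(x,0)+\sqrt{k/(2x)}\big|>rk^{1/6}\Big)\le Ce^{-cr^3}.
\]
\end{theorem}

Throughout this section,
\[
v_*=\sqrt{k/(2x)},\qquad J=[v_*/2,2v_*],\qquad\theta=rk^{1/6}.
\]
After adjusting constants, it suffices to bound deviations of size $4\theta$ for $r_0\le r\le c_0k^{1/3}$. Here $r_0$ is a large constant, and $c_0\le1/2$ is so small that $4\theta\le v_*/2$. In particular, $k$ is large. We work with a finite melon, and prove two lemmas first.

\subsection{Adding a Brownian line}

Let $d$ be large compared with $k$, and put $\sigma=d^{1/3}$, $T=\sigma/2$. Let $f_1,\dots,f_d$ be independent Brownian motions with drift $-2\sigma$. Then $Wf(T+\cdot)-\sigma^2$ is the rescaled melon of \cite{DOV}, and converges in law to $\A$. Define
\[
\lambda_j=Wf_j(T)-\sigma^2,\qquad b(t)=Wf[(t,d)\to(T,k)]-Wf_k(T).
\]
Under $\PP_v$, let $Y$ be an independent Brownian motion with drift $-2v$, and put $\tilde\lambda_j=W(f,Y)_j(T)-\sigma^2$. By \eqref{eq:addline},
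\[
H:=\max_{0\le t\le T}\big(b(t)+Y(t)\big)=\sum_{j\le k}(\tilde\lambda_j-\lambda_j).
\]
We write $h(v)=\E_v[H\mid\lambda]$ and $\gamma(v)=h(v)+2xv$.

For $v=\sigma$, Section~\ref{ss:melon} identifies $\tilde\lambda$ and $\lambda$ in law with the spectra of $\sqrt\sigma\,\mathrm{GUE}-2\sigma^2$ and of its corner. Passing to a general $v$ tilts the law by $e^{(\sigma-v)Y(T)}$. Now $Y(T)-\sigma^2=\sum\tilde\lambda_j-\sum\lambda_j$ is the last diagonal entry of the matrix. So the tilt only changes the mean of this entry, to $-v\sigma-\sigma^2$.

This gives two descriptions of the law of $\tilde\lambda$ given $\lambda$. By the standard formula for GUE corners \cite{Ba}, its density on $\tilde\lambda_1>\lambda_1>\tilde\lambda_2>\dots>\lambda_d>\tilde\lambda_{d+1}$ is proportional to
\begin{equation}\label{eq:dens}
\prod_{i<j}(\tilde\lambda_i-\tilde\lambda_j)\prod_j\exp\Big(-\frac{(\tilde\lambda_j+2\sigma^2)^2}{2\sigma}+(\sigma-v)\tilde\lambda_j\Big).
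\end{equation}
By the Schur complement formula, it can also be realised through
\begin{equation}\label{eq:secular}
\frac{\prod_j(z-\tilde\lambda_j)}{\prod_j(z-\lambda_j)}=\sigma\big(v-m(z)\big),\qquad m(z)=\sum_{j=1}^d\frac{E_j}{z-\lambda_j}-\sigma-\frac z\sigma+\frac\xi{\sqrt\sigma}.
\end{equation}
Here the $E_j$ are standard exponential, $\xi$ is standard normal, and these variables are independent of each other and of $\lambda$.

Let $\beta$ be a Brownian motion independent of $f$. Put $\Phi_v(t)=b(t)+\beta(t)-\beta(x)-2v(t-x)$ and
\[
G(u,v)=\max\Big\{\max_{[0,x]}\Phi_u,\ \max_{[x,T]}\Phi_v\Big\}.
\]

\begin{lemma}[Exponential moments]\label{lem:mgf}
For all real $u$ and $v$, in either order,
\[
\log\E\big[e^{(v-u)G(u,v)}\mid\lambda\big]\le\int_u^v\gamma(s)\dd s .
\]
\end{lemma}

\begin{proof}
Let $Y$ be $\beta$ with an added drift $-2u$ on $[0,x]$ and $-2v$ on $[x,T]$. Then $G(u,v)=H-Y(x)$. The law of this $Y$ has density $\exp((v-u)Y(x)+(v^2-u^2)x)$ with respect to $\PP_v$. Therefore
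\[
\E\big[e^{(v-u)G(u,v)}\mid\lambda\big]=e^{(v^2-u^2)x}\,\E_v\big[e^{(v-u)H}\mid\lambda\big].
\]
Let $\langle\cdot\rangle_{s,s'}$ denote expectation under \eqref{eq:dens}, with $v$ replaced by $s$ for $j\le k$ and by $s'$ for $j>k$. This density is supported on a product of intervals. The mixed second derivatives of its logarithm are $(\tilde\lambda_i-\tilde\lambda_j)^{-2}\ge0$. By the FKG inequality \cite{KR}, increasing functions are positively correlated under such a density. Hence
\[
\partial_{s'}\langle H\rangle_{s,s'}=-\operatorname{Cov}_{s,s'}\Big(H,\sum_{j>k}\tilde\lambda_j\Big)\le0 .
\]
As $\langle H\rangle_{s,s}=h(s)$, we get $\langle H\rangle_{s,v}\le h(s)$ for $s\le v$, and the reverse inequality for $s\ge v$. In both cases,
\[
\log\E_v\big[e^{(v-u)H}\mid\lambda\big]=\int_u^v\langle H\rangle_{s,v}\dd s\le\int_u^vh(s)\dd s. \qedhere
\]
\end{proof}

\subsection{The conditional mean}

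Define
\[
\psi_a(v)=\frac1\pi\int_0^a\arctan\frac{\sqrt u}v\dd u,\qquad\psi=\psi_{a_0},\quad\text{where }\kappa(a_0)=k .
\]

\begin{lemma}\label{lem:mean}
For every $\delta>0$ there are $r_0,c,C>0$, depending on $\delta$ and $I$, with the following property. If $r_0\le r\le c_0k^{1/3}$ and $K\subset J$ is an interval of length $\theta$, then
\[
\limsup_{d\to\infty}\PP\Big(\int_K|h-\psi|\dd v>\delta r^3\Big)\le Ce^{-cr^3}.
\]
\end{lemma}

\begin{proof}
\underline{Step 1: an integral formula}. Let $F$ be analytic and real-symmetric off a compact subset of $\R$, and map the upper half-plane to itself. Suppose that $F(z)=z-c_F+O(|z|^{-1})$ at infinity, and put $\eta_F(u)=\pi^{-1}\arg F(u+i0)$. The exponential representation of Herglotz functions reads
\[
\log\frac{F(z)}{z+a}=\int_\R\frac{\eta_F(u)-\one(u<-a)}{u-z}\dd u .
\]
Letting $z\to\infty$ shows that the numerator integrates to $c_F+a$. Also, $\int_0^\infty\re(u+a-is)^{-1}\dd s=\frac\pi2\operatorname{sgn}(u+a)$. Hence
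\begin{equation}\label{eq:coulson}
\int_{-a}^\infty\eta_F=\frac{c_F+a}2+\frac1\pi\int_0^\infty\log\frac{|F(-a+is)|}s\dd s .
\end{equation}

For $F=\sigma(v-m)$, the function $\eta_F$ is the indicator of $(-\infty,\tilde\lambda_{d+1})\cup\bigcup_j(\lambda_j,\tilde\lambda_j)$. So $H=\int_{\lambda_k}^\infty\eta_F$. Put $H^a=\int_{-a}^\infty\eta_F$. We compare $F$ with $F_0=\sigma(v-m_0)$, where
\[
m_0(z)=-\sigma s_{\rm sc}(2+z/\sigma^2)-\sigma-\frac z\sigma=-\frac z{2\sigma}-\sqrt z\sqrt{1+\frac z{4\sigma^2}} .
\]
We have $c_{F_0}=-v\sigma-\sigma^2=\E_v[c_F\mid\lambda]$. Moreover, $\int_{-a}^\infty\eta_{F_0}\to\psi_a(v)$ as $d\to\infty$, uniformly on $J$. At $z=-a+is$, write $\Delta=m-m_0$ and $\omega=\Delta/(v-m_0)$. Subtracting the two instances of \eqref{eq:coulson} gives
\begin{equation}\label{eq:diff}
\E_v[H^a\mid\lambda]-\psi_a(v)=\frac1\pi\int_0^\infty\E\big[\log|1-\omega|\ \big|\ \lambda\big]\dd s+o(1),
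\end{equation}
where $o(1)$ is deterministic and tends to zero as $d\to\infty$. Note that $\Delta$ does not depend on $v$.

\underline{Step 2: bounding the integral}. Fix $a$ with $\kappa(a)\in[k/2,3k/2]$, so that $a\asymp k^{2/3}$. For large $d$, the formula for $m_0$ shows that $\re m_0\le1$ for all $s>0$, and that $|m_0|^2\le C|z|$ for $s\le v_*^2$. The identity $z(1-m_0/\sigma)=m_0^2$ then gives $|m_0|^2\ge|z|/2$ for all $s>0$. In particular,
\[
|v-m_0|\asymp\Lambda:=v_*+|m_0|\quad\text{for }v\in J,\qquad\text{and}\qquad\Lambda\asymp v_*\quad\text{for }s\le v_*^2 .
\]

Let $\bar m=\E[m\mid\lambda]$ and $\mathcal E(s)=1+s|\bar m-m_0|$. Since $\bar m-m_0=-\sigma(s_d-s_{\rm sc})(2+z/\sigma^2)$, the local law \eqref{eq:local} gives $\|\mathcal E(s)\|_*\le C$. The conditional variance of $m$ is $\sum_j|z-\lambda_j|^{-2}+\sigma^{-1}=|\im\bar m|/s$. Thus
\begin{equation}\label{eq:Delta}
|\E[\Delta\mid\lambda]|\le\frac{\mathcal E}s,\qquad\E[|\Delta|^2\mid\lambda]\le\frac{2\mathcal E^2}{s^2}+\frac{|m_0|}s .
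\end{equation}

We use two deterministic inequalities:
\begin{align}
\int_J\big|\log|1-\omega|+\re\omega\big|\dd v&\le Cv_*^{1/2}\Lambda^{-3/2}|\Delta|^2&&(s>0),\label{eq:el1}\\
\int_J\big|\log|1-\omega|\big|\dd v&\le C(v_*|\Delta|)^{1/2}&&(s\le1/v_*).\label{eq:el2}
\end{align}
If $|\Delta|\le c\Lambda$ with $c$ small, then $|\omega|\le1/2$ on $J$, and both follow from Taylor's theorem. If $|\Delta|>c\Lambda$, both follow from $|\log|1-\omega||\le C|\omega|^{1/2}+C|1-\omega|^{-1/2}$ together with
\[
\int_J|1-\omega|^{-1/2}\dd v\le C\Lambda^{1/2}\int_J|v-m|^{-1/2}\dd v\le C(\Lambda v_*)^{1/2}.
\]

Now integrate the modulus of \eqref{eq:diff} over $v\in K$. By \eqref{eq:el2} and \eqref{eq:Delta}, the range $s\le1/v_*$ contributes at most
\[
C\int_0^{1/v_*}\mathcal E(s)^{1/2}\,(v_*/s)^{1/2}\dd s .
\]
For $s>1/v_*$, split off the linear term $-\re\omega$ and use \eqref{eq:el1} for the rest. This range contributes at most
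\[
C\int_{1/v_*}^\infty\Big(\mathcal E(s)\frac\theta{s\Lambda}+\mathcal E(s)^2\frac1{v_*s^2}+\frac{v_*^{1/2}|m_0|}{\Lambda^{3/2}s}\Big)\dd s .
\]
The last term is at most $C\sqrt{a+s}/(v_*s)$ for $s\le v_*^2$, and at most $Cv_*^{1/2}s^{-5/4}$ for $s>v_*^2$. So its integral is at most $C$. The deterministic weights multiplying $\mathcal E^{1/2}$, $\mathcal E^2$ and $\mathcal E$ have total masses $2$, $1$ and at most $C\theta v_*^{-1}\log k\le Cr$, respectively.

Normalise these three weights to probability measures, let $\rho$ be their average, and put $\Xi=\int\mathcal E^2\dd\rho\ge1$. We have shown that
\begin{equation}\label{eq:Ha}
\int_K\big|\E_v[H^a\mid\lambda]-\psi_a(v)\big|\dd v\le C(\Xi+r\,\Xi^{1/2})+o(1).
\end{equation}
By Jensen's inequality, $\E e^{c\Xi}\le2$. Fix a small $\delta'>0$. Outside probability $2e^{-c\delta'r^3}$ we have $\Xi\le\delta'r^3$. Then \eqref{eq:Ha} is at most $C\delta'r^3$, provided $r_0$ is large in terms of $\delta'$.

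\underline{Step 3: replacing $H^a$ by $H$}. Let $D=\delta'r^2k^{1/3}\le k/2$ and define $a_\pm$ by $\kappa(a_\pm)=k\pm D$. The counting estimate of Section~\ref{ss:ale} and Bernstein's inequality give
\[
\limsup_{d\to\infty}\PP\big(\lambda_k\notin(-a_+,-a_-)\big)\le C\exp\Big(-\frac{cD^2}{D+\log k}\Big)\le Ce^{-c_{\delta'}r^3},
\]
where we used $r\le k^{1/3}$. If $\lambda_k\in(-a_+,-a_-)$, then $H^{a_-}\le H\le H^{a_+}$. Since $\arctan t\le t$, we have $|\psi_{a_\pm}(v)-\psi(v)|\le D/v$, and this integrates over $K$ to at most $C\delta'r^3$. Apply Step 2 with $a=a_\pm$ and take $\delta'$ small in terms of $\delta$.
\end{proof}

\subsection{Locating the jump time}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
For $v\in J$,
\[
\psi'(v)+2x=2x-\frac1\pi\int_0^{a_0}\frac{\sqrt u}{v^2+u}\dd u=2x\Big(1-\frac{v_*^2}{v^2}\Big)+O(k^{-1/3}).
\]
If $r_0$ is large and $|v-v_*|\ge\theta$, this has the sign of $v-v_*$ and modulus at least $c_1rk^{-1/3}$, where $c_1>0$ depends only on $I$. Put
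\[
\mathcal D(w)=\int_w^{w+\theta}\gamma-\int_{w-\theta}^w\gamma .
\]
Since $\theta^2rk^{-1/3}=r^3$, Lemma~\ref{lem:mean} with $\delta=c_1/4$ shows that, for large $d$ and outside probability $Ce^{-cr^3}$,
\begin{equation}\label{eq:good}
\mathcal D(v_*-2\theta)\le-c_1r^3/2,\qquad\mathcal D(v_*+2\theta)\ge c_1r^3/2 .
\end{equation}

Let $y=v_*\pm4\theta$ and $S(t)=Wf[(t,d)\to(T+y,1)]$. Let $T+Z^{(d)}$ be the jump time from line $k$ to line $k-1$ of the melon geodesic from $(x,d)$ to $(T+y,1)$. Along a subsequence, $Z^{(d)}$ converges in law to $Z_k(x,y)\overset{\rm d}=Z_k(x,0)+y$; see \cite[Section 8]{DOV} and \cite[Section 5]{TS}. It is therefore enough to bound, for large $d$, the probability of $Z^{(d)}>0$ when $y=v_*-4\theta$, and of $Z^{(d)}<0$ when $y=v_*+4\theta$.

If the melon geodesic contains $(T,j)$, then for all $t\in[0,T]$,
\[
S(t)-S(x)\ge Wf[(t,d)\to(T,j)]-Wf[(x,d)\to(T,j)].
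\]
We can take $j\ge k$ if $Z^{(d)}>0$, and $j<k$ if $Z^{(d)}<0$. So by \eqref{eq:cross1},
\begin{equation}\label{eq:compare}
b(t)-b(x)\le S(t)-S(x)\qquad\begin{cases}\text{for all }t\in[x,T],&\text{if }Z^{(d)}>0,\\ \text{for all }t\in[0,x],&\text{if }Z^{(d)}<0.\end{cases}
\end{equation}

\underline{Upper tail}: Let $y=v_*-4\theta$, $w=v_*-2\theta$ and
\[
M=\max_{x\le t\le T}\big(S(t)-S(x)+\beta(t)-\beta(x)-2(y+\theta)(t-x)\big)\ge0 .
\]
By \eqref{eq:iso} and time reversal, $S$ has the law of $t\mapsto Wf_1(T+y-t)$. By Brownian scaling and \eqref{eq:meantop}, its mean is concave in $t$, with derivative $2(y-x)+o(1)$ at $t=x$. So for large $d$, the expression being maximised has mean at most $-\theta|t-x|$. Its centred part obeys \eqref{eq:osc}.

Define $\mu$ by $\theta\mu=c_1r^3/4$. If $M>\mu$, then for some integer $i\ge0$ the centred part oscillates by at least $2^{i-1}\mu$ within distance $2^i\mu/\theta$ of $x$. Hence
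\begin{equation}\label{eq:M}
\PP(M>\mu)\le\sum_{i\ge0}Ce^{-c2^i\theta\mu}\le Ce^{-cr^3}.
\end{equation}
On $\{Z^{(d)}>0,\ M\le\mu\}$, \eqref{eq:compare} gives $\max_{[x,T]}\Phi_{w-\theta}\le b(x)+\mu\le\max_{[0,x]}\Phi_w+\mu$. Consequently $G(w,w-\theta)\le G(w,w+\theta)+\mu$. By Markov's inequality, the Cauchy--Schwarz inequality and Lemma~\ref{lem:mgf}, the probability of this last event given $\lambda$ is at most
\[
e^{\theta\mu/2}\,\E\big[e^{\theta G(w,w+\theta)}\mid\lambda\big]^{1/2}\,\E\big[e^{-\theta G(w,w-\theta)}\mid\lambda\big]^{1/2}\le e^{(\theta\mu+\mathcal D(w))/2}.
\]
On the event \eqref{eq:good}, this is at most $e^{-c_1r^3/8}$.

\underline{Lower tail}: Let $y=v_*+4\theta$ and $w=v_*+2\theta$. Define $M$ as before, but with $t\in[0,x]$ and with $y-\theta$ in place of $y+\theta$. Since $\theta\ge2x+1$, the mean is again at most $-\theta|t-x|$, and \eqref{eq:M} holds. On $\{Z^{(d)}<0,\ M\le\mu\}$, \eqref{eq:compare} gives $\max_{[0,x]}\Phi_{w+\theta}\le\max_{[x,T]}\Phi_w+\mu$. Thus $G(w+\theta,w)\le G(w-\theta,w)+\mu$. Given $\lambda$, this has probability at most
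\[
e^{\theta\mu/2}\,\E\big[e^{\theta G(w-\theta,w)}\mid\lambda\big]^{1/2}\,\E\big[e^{-\theta G(w+\theta,w)}\mid\lambda\big]^{1/2}\le e^{(\theta\mu-\mathcal D(w))/2}.
\]
On \eqref{eq:good} this is again at most $e^{-c_1r^3/8}$.
\end{proof}

We record a consequence for later use. For $\ell\ge2$ and $y\ge0$,
\begin{equation}\label{eq:far}
\PP(Z_\ell(x,y)\le0)\le Ce^{-cy^2}\ \text{ if }y^2\ge\frac{2\ell}x,\qquad
\PP(Z_\ell(x,y)\ge0)\le Ce^{-c\ell}\ \text{ if }y^2\le\frac\ell{8x}.
\end{equation}
For the first bound, use $Z_\ell\ge Z_k$ with $k=\lfloor xy^2/2\rfloor$. For the second, take $k=\ell$. In both cases apply Theorem~\ref{thm:jump} with $r\asymp k^{1/3}$.

\section{Geodesic coalescence depth}\label{sec:coal}

\begin{theorem}\label{thm:coal}
Uniformly in $x\in I$ and in integers $n\ge\ell\ge2$,
\begin{equation}\label{eq:main}
\PP(N_\ell(x)>n)\asymp\min\{1,\ell^{1/2}n^{-1/6}\}.
\end{equation}
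For two endpoints on the top line, uniformly in $x\in I$, $y\ge1$ and $k\ge2$,
\begin{equation}\label{eq:horiz}
\PP\big(Z_k(x,0)\ne Z_k(x,y)\big)\asymp\min\{1,yk^{-1/6}\}.
\end{equation}
\end{theorem}

We need two supporting results. For $i\in\mathbb Z$, let $\mathsf J_i=\{Z_k(x,i)<Z_k(x,i+1)\}$. Recall the test variables of Lemma~\ref{lem:decor}.

\begin{proposition}\label{prop:key}
For all large $k$, all $i\in\mathbb Z$ and $b\in\R$, and every test variable $X$,
\[
\PP(\mathsf J_i,\ X\ge b)\le Ck^{-1/6}\,\PP(X\ge b-4)^{1/4}+Ce^{-ck}.
\]
In particular, $\PP(\mathsf J_i)\le Ck^{-1/6}$.
\end{proposition}

\begin{proof}
Put $\eps_r=rk^{-1/3}$. Let $r$ range over $1,2,4,\dots,R$, where $R$ is the largest power of two with $\eps_R\le\min\{x,1\}/2$. Define
\[
\mathsf F_i(r)=\{Z_k(x-\eps_r,i)=Z_k(x+\eps_r,i)\},\qquad
\mathsf D_i(r)=\{\nu([x-\eps_r,x+\eps_r]\times[i,i+1])>0\}.
\]
We claim that almost surely
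\begin{equation}\label{eq:trap}
\mathsf J_i\subset\mathsf F_i(r)\cup\mathsf D_i(r).
\end{equation}
If $\mathsf D_i(r)$ fails, then by \eqref{eq:disjnu} the paths $\pi[x-\eps_r\to(i,1)]$ and $\pi[x+\eps_r\to(i+1,1)]$ share a point $(t,j)$. By monotonicity of jump times, this point lies on all six geodesics with direction in $\{x,x\pm\eps_r\}$ and endpoint $(i,1)$ or $(i+1,1)$. If $j<k$, the two with direction $x$ both have $Z_{j+1}=\zeta_j^x(t)$, so $\mathsf J_i$ fails. If $j\ge k$, the geodesics $\pi[x\pm\eps_r\to(i,1)]$ agree after $(t,j)$ by uniqueness, so $\mathsf F_i(r)$ holds. This proves \eqref{eq:trap}.

Let $L=\lceil k^{1/6}\rceil$ and $\mathsf F(r)=\bigcup_{0\le i<L}\mathsf F_i(r)$. On $\mathsf F(r)$ we have $Z_k(x-\eps_r,L)\ge Z_k(x+\eps_r,0)$. On the other hand,
\[
\sqrt{\frac k{2(x-\eps_r)}}-\sqrt{\frac k{2(x+\eps_r)}}\ge crk^{1/6}.
\]
So Theorem~\ref{thm:jump} gives $\PP(\mathsf F(r))\le Ce^{-cr^3}$.

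By \eqref{eq:trap}, the event $\mathsf J_i\cap\mathsf F_i(r)$ implies either $\mathsf F_i(R)$, or $\mathsf F_i(\rho)\cap\mathsf D_i(2\rho)$ for some power of two $\rho\in[r,R)$. Sum over $0\le i<L$. Stationarity, the Cauchy--Schwarz inequality and Lemma~\ref{lem:count} give
\[
L\,\PP(\mathsf J_0\cap\mathsf F_0(r))\le L\,\PP(\mathsf F(R))+\sum_\rho\Big\|\sum_{0\le i<L}\one_{\mathsf D_i(2\rho)}\Big\|_2\PP(\mathsf F(\rho))^{1/2}
\le CLe^{-ck}+C\sum_\rho\rho e^{-c\rho^3}.
\]
Thus $\PP(\mathsf J_i\cap\mathsf F_i(r))\le Ck^{-1/6}e^{-cr^3}+Ce^{-ck}$ for every $i$. Write $q=\PP(X\ge b-4)$. By \eqref{eq:trap} and Lemma~\ref{lem:decor},
\[
\PP(\mathsf J_i,\ X\ge b)\le Ck^{-1/6}\big(e^{-cr^3}+\sqrt{rq}\big)+Ce^{-ck}.
\]
Choose for $r$ the largest power of two not exceeding $\min\{q^{-1/2},R\}$. The last assertion is the case $X=b=0$.
\end{proof}

To pass from the top line to line $\ell$, we express the position of a geodesic at time $0$ through test variables.

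\begin{lemma}\label{lem:test}
There are constants $c_2,C_2>0$ such that the following hold for all $\ell\ge2$.
\begin{enumerate}
\item If $y\ge C_2\sqrt\ell$, there is a test variable $X$ with $\{Z_\ell(x,2y)\le0\}\subset\{X\ge0\}$ and $\PP(X\ge-4)\le Ce^{-cy^2}$.
\item If $0<y\le c_2\sqrt\ell$, there is a test variable $X$ with $\{Z_\ell(x,y)\ge0\}\subset\{X\ge0\}$ and $\PP(X\ge-4)\le Ce^{-cy^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
D^u=\Sh(u,2y)-\Sh(u,y),\qquad D_j=\A[(0,j)\to(2y,1)]-\A[(0,j)\to(y,1)].
\]
By \eqref{eq:high}, both $\pm(D_\ell-D^x)$ are test variables. By \eqref{eq:cross2}, $D_j$ is non-decreasing in $j$.

If $Z_\ell(u,y)\ge0$, then $\pi[u\to(y,1)]$ contains some $(0,j)$ with $j\ge\ell$, and \eqref{eq:comp} gives $D^u\ge D_j\ge D_\ell$. In the same way, $Z_\ell(u,2y)\le0$ implies $D^u\le D_\ell$.

For (1), take $X=D_\ell-D^x$. The inclusion follows from the case $u=x$. The case $u=x/2$ gives
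\[
\{X\ge-4\}\subset\{Z_\ell(x/2,y)<0\}\cup\{\nu([x/2,x]\times[y,2y])\le4\}.
\]
For (2), take $X=D^x-D_\ell$. The case $u=2x$ gives
\[
\{X\ge-4\}\subset\{Z_\ell(2x,2y)>0\}\cup\{\nu([x,2x]\times[y,2y])\le4\}.
\]
The probability bounds follow from \eqref{eq:far} and \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coal}]
In \eqref{eq:main}, put $k=n+1$. By \eqref{eq:zeta} and \eqref{eq:order},
\[
\{N_\ell(x)>n\}=\{Z_k(x,0)<Z_k(x,(0,\ell))\}.
\]
This event decreases with $k$ and increases with $\ell$. The event in \eqref{eq:horiz} also decreases with $k$. So it suffices to treat large $k$.

\underline{Endpoints on the top line}: The probability $P(y)$ in \eqref{eq:horiz} is non-decreasing and subadditive in $y$. Proposition~\ref{prop:key} gives $P(1)\le Ck^{-1/6}$, and Theorem~\ref{thm:jump} gives $P(Ck^{1/6})\ge1/2$. Together these prove \eqref{eq:horiz}. In particular, $\PP(\mathsf J_0)\ge ck^{-1/6}$.

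\underline{Upper bound}: Let $i_0=\lceil C\sqrt\ell\rceil$ and $i_1=\lceil C\sqrt k\rceil$, with $C$ large. By \eqref{eq:far}, $Z_\ell(x,i_1)\ge0$ outside probability $Ce^{-ck}$. In that case, let $y\le i_1$ be the least non-negative integer with $Z_\ell(x,y)\ge0$. If $N_\ell(x)>n$, then $Z_k(x,0)<Z_k(x,y)$ by \eqref{eq:order}. So $\mathsf J_i$ holds for some $0\le i<y$, and for this $i$ we have $Z_\ell(x,i)<0$. Proposition~\ref{prop:key} and Lemma~\ref{lem:test}(1) give
\begin{align*}
\PP(N_\ell(x)>n)&\le\sum_{0\le i<i_0}\PP(\mathsf J_i)+\sum_{i_0\le i<i_1}\PP\big(\mathsf J_i,\ Z_\ell(x,i)<0\big)+Ce^{-ck}\\
&\le Ck^{-1/6}\Big(i_0+\sum_{i\ge i_0}e^{-ci^2}\Big)+Ci_1e^{-ck}\le C\ell^{1/2}k^{-1/6}.
\end{align*}

\underline{Lower bound for large $\ell$}: Let $y=\lfloor c_2\sqrt\ell\rfloor\ge1$. By \eqref{eq:order}, if $Z_k(x,0)<Z_k(x,y)$ and $Z_\ell(x,y)<0$, then $N_\ell(x)>n$. By \eqref{eq:horiz}, Proposition~\ref{prop:key}, Lemma~\ref{lem:test}(2) and $k>\ell$,
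\[
\PP(N_\ell(x)>n)\ge P(y)-\sum_{0\le i<y}\PP\big(\mathsf J_i,\ Z_\ell(x,y)\ge0\big)\ge c\min\{1,yk^{-1/6}\}-Cyk^{-1/6}e^{-c\ell}.
\]
Since $yk^{-1/6}\le y\min\{1,yk^{-1/6}\}$, the second term is at most half the first once $\ell$ exceeds a constant.

\underline{Lower bound for bounded $\ell$}: By monotonicity, we may take $\ell=2$. We raise the top line so that non-coalescence of two endpoints on it becomes non-coalescence of endpoints on lines $1$ and $2$. Both
\[
X_1=\nu([0,x]\times[-1,1]),\qquad X_2=2\Gamma(\chi_0)=\A_1(0)-\A_1(-1)+\A_1(1)-\A_1(2)
\]
are test variables of bounded sub-Gaussian norm. By Proposition~\ref{prop:key} and $\PP(\mathsf J_0)\ge ck^{-1/6}$, there is a constant $b>0$ such that
\[
V=\mathsf J_0\cap\{X_1<b\}\cap\{X_2<b\}
\]
has probability at least $ck^{-1/6}$ for all large $k$.

Suppose that $\A\in V$, and use primes for the ensemble $\A+b\chi_0$. The maps $\zeta_j$ with $j\ge2$ are unchanged. The point $\zeta_1'(1)$ is the largest maximiser of $U_2^x-g_1-b\chi_0$ on $(-\infty,1]$. On $[0,1]$, this function is at most $U^x_1(1)-b<U^x_1(-1)$, and the value $U_1^x(-1)$ is attained on $(-\infty,-1]$. So $\zeta_1'(1)<0$. As $\chi_0$ is non-decreasing on $(-\infty,0]$, it follows that $\zeta_1'(1)\le\zeta_1(0)$. By \eqref{eq:zeta},
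\[
Z_k'(x,1)\le Z_k(x,0)<Z_k(x,1)\le Z_k(x,(1,2))=Z_k'(x,(1,2)).
\]
Stationarity and \eqref{eq:CM2} now give
\[
\PP(N_2(x)>n)\ge\PP(\A-b\chi_0\in V)=\E\big[\one(\A\in V)e^{-bX_2/2-b^2/2}\big]\ge ce^{-b^2}k^{-1/6}.\qedhere
\]
\end{proof}

The coalescence bound shows in turn that the scale in Theorem~\ref{thm:jump} is the right one.

\begin{corollary}\label{cor:var}
For $x\in I$, $k\ge2$, $y\ge1$ and $z\in\R$,
\[
\PP\big(z-y<Z_k(x,0)\le z\big)\le Cyk^{-1/6}.
\]
Moreover, $\operatorname{Var}Z_k(x,0)\asymp k^{1/3}$ for all large $k$.
\end{corollary}

\begin{proof}
We have $Z_k(x,y)\ge Z_k(x,0)$ and $Z_k(x,y)\overset{\rm d}=Z_k(x,0)+y$. So the probability in the statement equals $\PP(Z_k(x,0)\le z<Z_k(x,y))$, and \eqref{eq:horiz} applies. Taking $y=ck^{1/6}$ with $c$ small gives the lower bound on the variance. The upper bound follows from Theorem~\ref{thm:jump}, the first estimate in \eqref{eq:far}, and $Z_k(x,0)\le0$.
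\end{proof}

\end{document}
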